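\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}

\title[A multilinear commutator condition on infinite subsets]{Groups with a multilinear commutator condition on infinite subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a group word $w=w(x_1,\dots,x_n)$, let $\V(w^*)$ be the class of groups in which the equation $w=1$ has a solution in $X_1\times\dots\times X_n$ whenever $X_1,\dots,X_n$ are infinite subsets. In 1992 Longobardi, Maj and Rhemtulla asked whether the infinite groups in this class satisfy the law $w=1$. We settle the question for all multilinear commutator words, and in particular for the words that define the soluble groups of a given derived length.\medskip

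\noindent If $w$ is a multilinear commutator word and $G$ is an infinite group in $\V(w^*)$, then $w(G)=1$ (Theorem \ref{thm: main}).\medskip

\noindent If $w$ is a multilinear commutator word in $n$ variables and $w=1$ has a solution in every product of $n$ subsets of $G$ of size $m$, then either $w(G)=1$ or $G$ is finite of $(m,n)$-bounded order (Theorem \ref{thm: bounded}).
\end{abstract}

\maketitle

\section{Introduction}

Answering a question of Erd\H{o}s, B.~H.~Neumann \cite{Ne76} showed that a group is centre-by-finite if and only if each of its infinite subsets contains two distinct commuting elements. It follows that an infinite group is abelian if any two of its infinite subsets $X,Y$ contain commuting elements $x\in X$, $y\in Y$. Longobardi, Maj and Rhemtulla \cite{LMR92} replaced the commutator by an arbitrary word $w=w(x_1,\dots,x_n)$. They introduced the class $\V(w^*)$ of groups in which, for all infinite subsets $X_1,\dots,X_n$, there are $g_i\in X_i$ with $w(g_1,\dots,g_n)=1$, and they asked whether an infinite group in $\V(w^*)$ must satisfy the law $w=1$ (see also \cite[Problem 15.1]{Kour}).

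A positive answer was obtained for powers and for the lower central words $[x_1,\dots,x_n]$ in \cite{LMR92}, for $[x,y]^2$ in \cite{LM93}, and for the second and third Engel words in \cite{Sp94,Sp95}. Further cases are listed in \cite{Ab02}. For any $w$, Endimioni \cite{En95} gave a positive answer for groups that are residually finite, or locally nilpotent, or have an infinite abelian normal subgroup.

Recall that the \emph{multilinear} (or outer) \emph{commutator words} are defined recursively: a variable is such a word, and so is $[u,v]$ if $u$ and $v$ are such words in disjoint sets of variables. Besides the lower central words, they include the derived words
$$
\delta_0=x_1,\qquad \delta_k=[\delta_{k-1}(x_1,\dots,x_{2^{k-1}}),\delta_{k-1}(x_{2^{k-1}+1},\dots,x_{2^k})].
$$
As far as we know, the question has remained open even for the metabelian word $\delta_2$. Kim \cite{Kim94} settled that case for locally soluble groups and reduced it in general to the non-existence of infinite simple groups in $\V(\delta_2^*)$; see also \cite{KRS91}. Abdollahi \cite[Corollary 13]{Ab02} dealt with $\delta_k$ for locally finite groups having no infinite simple linear section.

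Our main theorem covers every multilinear commutator word and needs no assumption on the group. We denote by $w(G)$ the subgroup generated by the values of $w$ in $G$.

\begin{theorem}
\label{thm: main}
Let $w$ be a multilinear commutator word and $G$ an infinite group in $\V(w^*)$. Then $w(G)=1$.
\end{theorem}

Thus an infinite group is soluble of derived length at most $k$ if and only if it belongs to $\V(\delta_k^*)$. The polynilpotent varieties and the variety of centre-by-metabelian groups are characterized in the same way.

The theorem has a counterpart for finite subsets. Here a number is called $(m,n)$-bounded if it does not exceed some function of $m$ and $n$.

\begin{theorem}
\label{thm: bounded}
Let $m,n$ be positive integers and $w$ a multilinear commutator word in $n$ variables. Suppose that for all $m$-element subsets $X_1,\dots,X_n$ of a group $G$ there are $g_i\in X_i$ with $w(g_1,\dots,g_n)=1$. Then either $w(G)=1$ or $G$ is finite of $(m,n)$-bounded order.
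\end{theorem}

Our argument does not give an explicit bound in Theorem \ref{thm: bounded}.

The proof of Theorem \ref{thm: main} makes an extremal choice, in the spirit of the work of de las Heras, Di Concilio and Shumyatsky \cite{HDS25} on commutators of maximal order. They multiply the entries of a commutator by elements of a suitable centralizing subgroup without changing its value. They also choose the commutator to be extremal, so that related commutators are confined to a finite set, which in turn yields large centralizers (see \cite[Lemmas 4.1 and 4.3]{HDS25}). Similar steps appear in Lemma \ref{lem: depth} and Proposition \ref{prop: no cover} respectively. The quantity that we maximize is the depth to which commutation can be iterated inside subgroups with infinite centralizer. The subgroups of finite index used in \cite{HDS25} are not available, since the essential case for us is that of an infinite simple group. We work with recurrent subsets, which we handle with Ellis's technique of minimal idempotents \cite{El69}.

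Section 2 contains auxiliary results on arbitrary words and on ultrafilters. Theorem \ref{thm: main} is proved in Section 3, and Theorem \ref{thm: bounded} is deduced from it in Section 4.

\section{Preliminaries}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and $G^{(k)}$ is the $k$-th derived subgroup of $G$. A \emph{box} is a product $X_1\times\dots\times X_n$ of non-empty subsets of $G$. We call it \emph{infinite} if every $X_i$ is infinite. So $G\in\V(w^*)$ means that every infinite box contains a solution of $w=1$.

The \emph{height} of a variable is $0$, and the height of $[u,v]$ is one more than the larger of the heights of $u$ and $v$. By induction on $k$, every $\delta_k$-value is a value of every multilinear commutator word $w$ of height at most $k$. In particular, $G^{(k)}\le w(G)$ for such $w$.

\begin{lemma}
\label{lem: commutators}
Let $a,b$ be elements of a group $G$.
\begin{enumerate}[(i)]
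\item The three maps $x\mapsto[x,b]$, $x\mapsto[b,x]$ and $x\mapsto b^x$ have the same fibres, namely the right cosets of $C_G(b)$.
\item If $A$ is an abelian subgroup of $C_G(a,b)$, then $[ca,c'b]=[a,b]$ for all $c,c'\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $[x,b]^{-1}=[b,x]=b^{-1}b^x$. For (ii), we have $[ca,c'b]=[c,c'b]^a[a,c'b]=[a,c'b]=[a,b][a,c']^b=[a,b]$.
\end{proof}

\begin{lemma}
\label{lem: basic}
Let $w=w(x_1,\dots,x_n)$ be any word and let $G\in\V(w^*)$.
\begin{enumerate}[(i)]
\item All subgroups and quotients of $G$ belong to $\V(w^*)$.
\item Every infinite normal subgroup of $G$ contains $w(G)$.
\item If $w(G)\ne1$, then there are a finite set $S\subseteq G$, non-trivial elements $z_1,\dots,z_r\in G$ and maps $\varphi_1,\dots,\varphi_r:G\to G$, each of the form
$$
y\longmapsto (y^{\varepsilon_1})^{s_1}\cdots(y^{\varepsilon_l})^{s_l}\qquad(\varepsilon_j=\pm1,\ s_j\in S),
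$$
such that all but finitely many $y\in G$ satisfy $\varphi_i(y)=z_i$ for some $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear. If $N$ is an infinite normal subgroup, then the box $a_1N\times\dots\times a_nN$ contains a solution of $w=1$, so $w(a_1,\dots,a_n)\in N$. This gives (ii).

For (iii), consider the finite boxes on which $w$ never takes the value $1$. There is at least one. If each of them could be enlarged in each coordinate, then enlarging the coordinates in turn would produce an infinite box without solutions. Hence there are such a finite box $A_1\times\dots\times A_n$ and a coordinate, say the first, in which it cannot be enlarged. Fix $a_1\in A_1$. For every $y\notin a_1^{-1}A_1$ there are $a_2\in A_2,\dots,a_n\in A_n$ with $w(a_1y,a_2,\dots,a_n)=1$. Collecting the constants on the left, we can write
$$
w(a_1y,a_2,\dots,a_n)=w(a_1,\dots,a_n)\varphi(y),
$$
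where $\varphi$ has the required form and depends only on $a_1,\dots,a_n$. So $\varphi(y)=w(a_1,\dots,a_n)^{-1}\ne1$, and only finitely many tuples $(a_2,\dots,a_n)$ occur.
\end{proof}

Let $\beta G$ be the set of ultrafilters on a group $G$, with the elements of $G$ identified with the principal ones. A property holds for \emph{$p$-almost all} $x$ if the set of $x$ having it belongs to $p$. The product $pq$ of $p,q\in\beta G$ consists of the sets $A$ such that, for $p$-almost all $x$, for $q$-almost all $y$, we have $xy\in A$. The following standard facts can be found in \cite[Chapters 1, 2 and 4]{HS12}.

\begin{lemma}
\label{lem: beta}
Let $G$ be a group.
\begin{enumerate}[(i)]
\item The above product makes $\beta G$ a semigroup. If $G$ is infinite, then $\beta G$ contains a non-principal idempotent.
\item The union $\M$ of the minimal left ideals of $\beta G$ is a two-sided ideal, and it contains an idempotent.
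\end{enumerate}
\end{lemma}

If $\mu$ lies in a minimal left ideal $L$ and $p\in\beta G$, then $(\beta G)p\mu=L$. Thus
\begin{equation}
\label{eq: return}
\text{for all $\mu\in\M$ and $p\in\beta G$ there is $q\in\beta G$ with $qp\mu=\mu$.}
\end{equation}
Note also that an idempotent $p$ contains every normal subgroup $N$ of finite index. Indeed, $p$ contains exactly one coset $gN$, and $p=pp$ forces $g^2N=gN$.

Recall that an $FC$-group is a group whose conjugacy classes are finite. For abelian $N$ the next lemma is \cite[Lemma 3]{En95}.

\begin{lemma}
\label{lem: FC}
Let $w$ be any word and let $G\in\V(w^*)$. If $G$ has an infinite normal subgroup $N$ which is an $FC$-group, then $w(G)=1$.
\end{lemma}
\begin{proof}
Suppose that $w(G)\neq1$, and use the notation of Lemma \ref{lem: basic}(iii). Let $p\in\beta N$ be a non-principal idempotent. For one of the pairs $(\varphi,z)=(\varphi_i,z_i)$ we have $\varphi(y)=z$ for $p$-almost all $y$. As $p=pp$, there is $x\in N$ such that $\varphi(x)=z$ and $\varphi(xy)=z$ for $p$-almost all $y$.

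The common centralizer in $N$ of the elements $x^{st^{-1}}$, for $s,t\in S$, has finite index in $N$, so it belongs to $p$. Hence we can find $y$ such that $\varphi(y)=\varphi(xy)=z$ and $y^t$ commutes with $x^s$ for all $s,t\in S$. The last condition gives $\varphi(xy)=\varphi(x)\varphi(y)$. So $z=z^2$, contrary to $z\ne1$.
\end{proof}

We next describe how infinite boxes will be constructed. Let $P=(p_1,\dots,p_n)$ be a tuple of non-principal ultrafilters on $G$, with $p_i$ attached to the variable $x_i$, and let $\sigma$ be an ordering of the variables. We say that a property holds \emph{$\sigma$-almost everywhere} if it becomes true when preceded by the quantifiers ``for $p_i$-almost all $x_i$'', written in the order $\sigma$. Like a single ultrafilter quantifier, such a string commutes with negation and with finite conjunctions. Quantifiers over variables on which the property does not depend may be inserted or deleted.

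We say that $P$ is \emph{regular} for a function $f:G^n\to G$ if the following holds for every ordering $\sigma$. If $x_i$ is the last variable of $\sigma$, then for almost all values of the other variables, taken in the order $\sigma$, the map $x_i\mapsto f(x_1,\dots,x_n)$ is not constant on any member of $p_i$. It is equivalent to require that this map take infinitely many values on each member of $p_i$. If $P$ is regular for $f$, then $f\neq1$ holds $\sigma$-almost everywhere for every $\sigma$.

\begin{lemma}
\label{lem: box}
If some tuple of non-principal ultrafilters on $G$ is regular for a word $w$, then $G\notin\V(w^*)$.
\end{lemma}
\begin{proof}
Call an assignment of values to some of the variables \emph{admissible} if, for every ordering of the remaining variables, almost all of its completions satisfy $w\neq1$. The empty assignment is admissible, and a complete assignment is admissible exactly when $w\ne1$. Suppose that $x_i$ has no value in some admissible assignment. Considering the finitely many orderings that start with $x_i$, we see that the assignment stays admissible when we add $x_i=g$, for $p_i$-almost all $g$.

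We build finite sets $A_1,\dots,A_n$, initially empty, such that every partial or complete assignment with $x_j\in A_j$ is admissible. At each stage there are only finitely many such assignments. So, for any given $i$, $p_i$-almost every element can be added to $A_i$. As $p_i$ is non-principal, a new element can be added. Enlarging the sets in turn, we obtain an infinite box containing no solution of $w=1$.
\end{proof}

The rest of this section concerns subsets of an arbitrary group $G$. For $p\in\beta G$ and $\Gamma\subseteq G$, put
$$
p*\Gamma=\{s\in G\mid sh\in\Gamma\text{ for $p$-almost all }h\}.
$$
Then $q*(p*\Gamma)=qp*\Gamma$, and $g*\Gamma=\Gamma g^{-1}$ for $g\in G$. The operation $\Gamma\mapsto p*\Gamma$ fixes $\varnothing$ and $G$, preserves inclusions, finite unions and finite intersections, and commutes with left translations.

Fix an idempotent $e\in\M$. A set $Y\subseteq G$ will be called \emph{recurrent} if $Y\ne\varnothing$ and $e*Y=Y$. A family $\B$ of subsets of $G$ will be called \emph{closed} if it is invariant under right translations, and a set belongs to $\B$ precisely when all its finite subsets do. Every finite subset of $p*\Gamma$ has a right translate inside $\Gamma$. Hence, for a closed family $\B$,
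\begin{equation}
\label{eq: closed}
\Gamma\in\B\quad\Longrightarrow\quad p*\Gamma\in\B\ \text{ for every }p\in\beta G.
\end{equation}

\begin{proposition}
\label{prop: recurrent}
Let $G$ be a group without proper subgroups of finite index, and let $\B$ be a closed family of subsets of $G$ containing a recurrent set. Suppose that $YY^{-1}\in\B$ for every recurrent $Y\in\B$. Then $G\in\B$.
\end{proposition}
\begin{proof}
If $U$ is the union of a non-empty chain of recurrent members of $\B$, then $U\in\B$, and $e*U$ is a recurrent member of $\B$ containing $U$. By Zorn's Lemma there is a maximal recurrent member $Y$ of $\B$. Put $D=YY^{-1}$. All the sets $Dc$, for $c\in G$, belong to $\B$. Since $g*Y=Yg^{-1}$, we have
\begin{equation}
\label{eq: Dc}
c\in g*Y\quad\Longrightarrow\quad g*Y\subseteq Dc.
\end{equation}

We first show that $G=F^{-1}Y$ for some finite set $F$. Otherwise the sets $\{h\mid sh\notin Y\}$, for $s\in G$, have the finite intersection property, and an ultrafilter $p$ containing them satisfies $p*Y=\varnothing$. By (\ref{eq: return}) there is $q$ with $qpe=e$. Then $Y=qpe*Y=q*(p*Y)=\varnothing$, a contradiction.

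Next we claim that, for $Z\in\B$ and $g\in G$,
\begin{equation}
\label{eq: rigid}
g*Y\subseteq Z\quad\Longrightarrow\quad \mu*Z=\mu g*Y\ \text{ for every }\mu\in\M.
\end{equation}
By (\ref{eq: return}) there is $q$ with $q\mu ge=e$. Therefore
$$
eq\mu*Z\supseteq eq\mu g*Y=eq\mu ge*Y=Y.
$$
The set on the left is a recurrent member of $\B$, so the maximality of $Y$ gives $eq\mu*Z=eq\mu g*Y$. By (\ref{eq: return}) again, there is $q'$ with $q'eq\mu=\mu$. Applying $q'$ to both sides proves (\ref{eq: rigid}).

Now let
$$
H=\{g\in G\mid \mu g*Y=\mu*Y\text{ for every }\mu\in\M\}.
$$
This is a subgroup, because $\M g\subseteq\M$ for all $g\in G$. Let $y,y'\in Y$ and $g=y^{-1}y'$. The element $y$ lies in both $Y$ and $g*Y$, so by (\ref{eq: Dc}) both sets are contained in $Dy$. Hence (\ref{eq: rigid}) yields $\mu*Y=\mu*(Dy)=\mu g*Y$ for every $\mu\in\M$, that is, $g\in H$. Thus $Y\subseteq yH$ and $G=F^{-1}yH$. So $H$ has finite index, and $H=G$. In particular, $e*(g*Y)=Y$ for every $g\in G$.

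Finally, let $T$ be a finite subset of $G$ and fix $y\in Y$. For $t\in T$ put $Y_t=(t^{-1}y)*Y$, so that $t\in Y_t$. We have just seen that $y\in e*Y_t$ for each $t$. Hence there is $h\in G$ such that $c=yh$ lies in all the sets $Y_t$. By (\ref{eq: Dc}) we get $T\subseteq Dc$, and so $T\in\B$. Since $\B$ is closed, $G\in\B$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}

In this section $w$ is a multilinear commutator word of height $k$. The theorem is trivial when $w$ is a variable, so we assume that $k\ge1$. We start with a reduction to simple groups, which follows the lines of \cite{Kim94} and of the proof of \cite[Corollary 13]{Ab02}.

\begin{proposition}
\label{prop: reduction}
If $\V(w^*)$ contains an infinite group $G$ with $w(G)\ne1$, then it contains an infinite simple group.
\end{proposition}
\begin{proof}
All terms of the derived series of $G$ are infinite. Otherwise the last infinite term would have finite derived subgroup, and so would be an $FC$-group, contrary to Lemma \ref{lem: FC}. Put $M=w(G)$. Then $M\ge G^{(k)}$ is infinite, and Lemma \ref{lem: basic}(ii) gives $M\le G^{(k+1)}\le M'$. Thus $M$ is perfect and $w(M)=M$.

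By Lemma \ref{lem: basic}(ii) applied to $M$, every proper normal subgroup of $M$ is finite. So $M$ has no proper subgroups of finite index, and its proper normal subgroups are central. As $M$ is perfect, $Z(M)$ is proper and therefore finite. Hence $M/Z(M)$ is an infinite simple group in $\V(w^*)$.
\end{proof}

\begin{lemma}
\label{lem: abelian}
Every infinite group in $\V(w^*)$ has an infinite abelian subgroup.
\end{lemma}
\begin{proof}
Let $G$ be a counterexample. Its abelian subgroups are finite and satisfy the ascending chain condition. Choose $A$ maximal among the abelian subgroups with infinite centralizer, and put $C=C_G(A)$ and $H=C/A$. Then $H$ is an infinite group in $\V(w^*)$. If $x\in C\setminus A$, then $C_C(x)=C_G(\langle A,x\rangle)$ is finite. By Lemma \ref{lem: commutators}(i), the preimage of $C_H(xA)$ in $C$ is a union of at most $|A|$ cosets of $C_C(x)$. So every non-trivial element of $H$ has finite centralizer.

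We show by induction that every tuple of non-principal ultrafilters on $H$ is regular for every multilinear commutator word in the corresponding variables. This is clear for a variable. Consider $[u,v]$ and an ordering whose last variable $x_i$ occurs, say, in $u$. For almost all values of the other variables, $v$ has a value $b\ne1$ and $u$ takes infinitely many values on each member of $p_i$. The map $a\mapsto[a,b]$ has finite fibres, so $[u,v]$ also takes infinitely many values on each member of $p_i$. This completes the induction, and Lemma \ref{lem: box} gives a contradiction.
\end{proof}

From here until the proof of Theorem \ref{thm: main}, we suppose that $G$ is an infinite simple group in $\V(w^*)$. Our aim is to construct a regular tuple for $w$.

Call a subgroup $K\le G$ \emph{thin} if every finite subset of $K$ has infinite centralizer in $G$. Define normal subsets of $G$ by $\Omega_0=G$ and
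$$
\Omega_{j+1}=\{[a,b]\mid a,b\in\Omega_j\text{ and }C_G(a,b)\text{ is infinite}\}.
$$

\begin{lemma}
\label{lem: depth}
We have $\Omega_k=\{1\}$. Consequently, $K^{(k)}=1$ for every thin subgroup $K$.
\end{lemma}
\begin{proof}
We prove the following by induction on $j\ge1$: if $g\in\Omega_j$ and $u$ is a multilinear commutator word of height between $1$ and $j$, then $u$ is identically equal to $g$ on some infinite box.

Write $u=[u_1,u_2]$ and $g=[a,b]$, where $a,b\in\Omega_{j-1}$ and $C_G(a,b)$ is infinite. By Lemma \ref{lem: abelian}, there is an infinite abelian subgroup $A\le C_G(a,b)$. If $u_1$ is a variable, let it range over $Aa$. Otherwise, by induction, let the variables of $u_1$ range over an infinite box on which $u_1$ equals $a$. In both cases $u_1$ takes its values in $Aa$. In the same way we make $u_2$ take its values in $Ab$. The two words have disjoint variables, so we get an infinite box for $u$, and on it $u$ equals $g$ by Lemma \ref{lem: commutators}(ii).

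Taking $u=w$ and $j=k$, we conclude that $\Omega_k=\{1\}$. If $K$ is thin, then induction on $j$ shows that the $\delta_j$-values of $K$ lie in $\Omega_j$. So $K^{(k)}=1$.
\end{proof}

For a subgroup $K\le G$ and a finite set $T\subseteq G$, write
$$
K_T=\{y\in G\mid y^t\in K\text{ for all }t\in T\}.
$$
For $j\ge0$, let $\B_j$ be the family of all $\Gamma\subseteq G$ with the following property: for every finite $T\subseteq\Gamma$ there is a thin subgroup $K$ such that $K_T\cap\Omega_j$ is infinite. Since $(K^g)_{Tg}=K_T$, each $\B_j$ is a closed family. By Lemma \ref{lem: depth}, the family $\B_k$ is empty.

\begin{lemma}
\label{lem: not G}
The set $G$ does not belong to any $\B_j$.
\end{lemma}
\begin{proof}
As $G$ is perfect, $w(G)\ne1$. Take $S$, $z_i$ and $\varphi_i$ as in Lemma \ref{lem: basic}(iii). The conjugates of each $z_i$ generate $G$, and $G^{(k)}\ne1$. So there is a finite set $R\subseteq G$ such that, for every $i$, the subgroup $\langle z_i^g\mid g\in R\rangle$ has non-trivial $k$-th derived subgroup.

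Put $T=SR$, and suppose that $K$ is thin and $K_T$ is infinite. Then some $y\in K_T$ satisfies $\varphi_i(y)=z_i$ for some $i$. For $g\in R$, the element $z_i^g$ is a product of elements $(y^{sg})^{\pm1}$ with $s\in S$, so it lies in $K$. This contradicts $K^{(k)}=1$.
\end{proof}

The next proposition is the central step. It rests on a choice of maximal depth.

\begin{proposition}
\label{prop: no cover}
The group $G$ is not a union of finitely many members of $\B_0$.
\end{proposition}
\begin{proof}
Suppose that $G=\Gamma_1\cup\dots\cup\Gamma_r$ with $\Gamma_i\in\B_0$. Then $G$ is also the union of the sets $e*\Gamma_i$, and by (\ref{eq: closed}) any non-empty one among them is a recurrent member of $\B_0$. Since $\B_k$ is empty, there is $j<k$ such that $\B_j$ contains a recurrent set and $\B_{j+1}$ does not. We will show that $YY^{-1}\in\B_j$ for every recurrent $Y\in\B_j$. Proposition \ref{prop: recurrent} then gives $G\in\B_j$, contrary to Lemma \ref{lem: not G}.

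Let $E=\{s_1t_1^{-1},\dots,s_lt_l^{-1}\}$, with $s_i,t_i\in Y$, be a finite subset of $YY^{-1}$. The set
$$
Y_i=s_i^{-1}Y\cap t_i^{-1}Y
$$
contains $1$ and is fixed by $e$. So it is recurrent, and hence $Y_i\notin\B_{j+1}$. This means that there is a finite set $T_i\subseteq Y_i$ such that $K_{T_i}\cap\Omega_{j+1}$ is finite for every thin subgroup $K$. Enlarging $T_i$, we may assume that $1\in T_i$. Now
$$
T=\bigcup_{i=1}^l(s_iT_i\cup t_iT_i)
$$
is a finite subset of $Y$. As $Y\in\B_j$, there is a thin subgroup $K$ for which $X=K_T\cap\Omega_j$ is infinite.

Let $a,b\in X$. The elements $a^{s_i}$ and $b^{t_i}$ lie in $K\cap\Omega_j$, and $K$ is thin, so $[a^{s_i},b^{t_i}]\in\Omega_{j+1}$. Moreover, for every $h\in T_i$ we have
$$
[a^{s_i},b^{t_i}]^h=[a^{s_ih},b^{t_ih}]\in K.
$$
Therefore all the commutators $[a^{s_i},b^{t_i}]$ lie in the finite set $K_{T_i}\cap\Omega_{j+1}$. Conjugating by $t_i^{-1}$, we find that the set
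\begin{equation}
\label{eq: finite}
\{[a^d,b]\mid a,b\in X,\ d\in E\}
\end{equation}
is finite.

Let $L$ be the set of $g\in G$ for which $\{g^b\mid b\in X\}$ is finite. Clearly $L$ is a subgroup. Given finitely many elements of $L$, the infinite set $X$ meets only finitely many right cosets of their common centralizer, and so this centralizer is infinite. Thus $L$ is thin. The finiteness of (\ref{eq: finite}) shows that $a^d\in L$ for all $a\in X$ and $d\in E$. Hence $L_E\cap\Omega_j$ contains the infinite set $X$. As $E$ was arbitrary, $YY^{-1}\in\B_j$.
\end{proof}

\begin{proposition}
\label{prop: regular}
For every multilinear commutator word there is a regular tuple of non-principal ultrafilters on $G$.
\end{proposition}
\begin{proof}
For a variable, any non-principal ultrafilter will do. Suppose that $P$ is regular for $u$ and $Q$ is regular for $v$, where $u$ and $v$ have disjoint variables. For $g,h\in G$, consider the function
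$$
f_{g,h}=[u^g,v^h]
$$
of the variables of $u$ and $v$. It suffices to find $g,h$ such that $(P,Q)$ is regular for $f_{g,h}$. Indeed, conjugating the ultrafilters of $P$ by $g$ and those of $Q$ by $h$ then gives a regular tuple for $[u,v]$.

Assume that there are no such $g,h$. For each pair $(g,h)$ choose an ordering $\sigma(g,h)$ for which regularity fails. Thus, for almost all values of the variables other than the last, $f_{g,h}$ is constant in the last variable on a member of the corresponding ultrafilter.

\medskip

\noindent\emph{Claim. Let $\sigma$ be an ordering. If its last variable occurs in $u$, then $\{h\mid\sigma(g,h)=\sigma\}\in\B_0$ for every $g$. If its last variable occurs in $v$, then $\{g\mid\sigma(g,h)=\sigma\}\in\B_0$ for every $h$.}

\medskip

Since $[u^g,v^h]^{-1}=[v^h,u^g]$, it is enough to prove the first statement. Fix $g$, and let $T$ be a finite subset of $\{h\mid\sigma(g,h)=\sigma\}$. List the variables in the order $\sigma$ as
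$$
\theta,\ y,\ \eta,\ x,
$$
where $x$ is the last variable, $y$ is the last variable of $v$, and $\theta,\eta$ are possibly empty strings of variables. We may write $v=v(\theta,y)$ and $u=u(\theta,\eta,x)$. Let $p$ and $q$ be the ultrafilters attached to $x$ and $y$, respectively.

For given values of $\theta$ and $\eta$, let $C(\theta,\eta)$ be the set of $b\in G$ for which the map
$$
x\longmapsto b^{\,u(\theta,\eta,x)^g}
$$
is constant on a member of $p$. This is a subgroup. Given finitely many of its elements, the map $x\mapsto u(\theta,\eta,x)^g$ sends some member of $p$ into a single right coset of their common centralizer. So $C(\theta,\eta)$ is thin whenever $x\mapsto u(\theta,\eta,x)$ takes infinitely many values on each member of $p$.

Each of the following statements holds for almost all $\theta$.
\begin{enumerate}[(a)]
\item The map $y\mapsto v(\theta,y)$ takes infinitely many values on each member of $q$.
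\item For almost all $\eta$, the subgroup $C(\theta,\eta)$ is thin.
\item For $q$-almost all $y$, for almost all $\eta$, we have $v(\theta,y)^h\in C(\theta,\eta)$ for every $h\in T$.
\end{enumerate}
Here (a) and (b) follow from the regularity of $Q$ and $P$, applied to the orderings induced by $\sigma$. Statement (c) follows from the choice of $\sigma(g,h)$, from Lemma \ref{lem: commutators}(i) and from the finiteness of $T$. Fix a value of $\theta$ satisfying all three, and put
$$
K=\{b\in G\mid b\in C(\theta,\eta)\text{ for almost all }\eta\}.
$$
Then $K$ is a subgroup. By (b), every finite subset of $K$ lies in a thin subgroup $C(\theta,\eta)$, so $K$ is thin. By (c), we have $v(\theta,y)\in K_T$ for $q$-almost all $y$, so $K_T$ is infinite by (a). This proves the claim.

\medskip

By Proposition \ref{prop: no cover}, the complements of the members of $\B_0$ have the finite intersection property. So there is an ultrafilter $\rho$ on $G$ containing no member of $\B_0$. There are only finitely many orderings. Hence for each $g\in G$ there is an ordering $\tau(g)$ such that $\sigma(g,h)=\tau(g)$ for $\rho$-almost all $h$. By the first part of the claim, the last variable of $\tau(g)$ must occur in $v$.

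Let $\tau$ be one of the orderings $\tau(g)$, and let $T$ be a finite subset of $\Gamma_\tau=\{g\mid\tau(g)=\tau\}$. There is a single $h$ such that $\sigma(g,h)=\tau$ for all $g\in T$. So $T\in\B_0$ by the second part of the claim. As $\B_0$ is closed, $\Gamma_\tau\in\B_0$. But the finitely many sets $\Gamma_\tau$ cover $G$, which contradicts Proposition \ref{prop: no cover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
If the theorem fails, then $\V(w^*)$ contains an infinite simple group $G$, by Proposition \ref{prop: reduction}. Proposition \ref{prop: regular} provides a tuple of non-principal ultrafilters on $G$ that is regular for $w$. By Lemma \ref{lem: box}, it follows that $G\notin\V(w^*)$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm: bounded}}

The finite version follows from Theorem \ref{thm: main} by compactness. It matters here that Theorem \ref{thm: main} applies to arbitrary groups, since we will apply it to an ultraproduct.

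\begin{proof}[Proof of Theorem \ref{thm: bounded}]
Up to renaming the variables, there are only finitely many multilinear commutator words in $n$ variables. So it is enough to obtain a bound for fixed $w$ and $m$. Suppose that there is none. Then for each positive integer $r$ there is a group $G_r$ which satisfies the hypothesis, has more than $r$ elements, and has $w(G_r)\neq1$.

Let $G$ be an ultraproduct of the groups $G_r$ with respect to a non-principal ultrafilter. The hypothesis on $m$-element subsets and the condition $w(G_r)\ne1$ are both expressed by first-order sentences. By \L o\'s's Theorem, $G$ is an infinite group with $w(G)\neq1$ in which every product of $n$ subsets of size $m$ contains a solution of $w=1$. In particular $G\in\V(w^*)$, and this contradicts Theorem \ref{thm: main}.
\end{proof}

\end{document}
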